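\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\A}{\mathbb A}
\newcommand{\ZF}{\mathbb ZF}
\newcommand{\ZFq}{\overline{\overline{\mathbb ZF}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}

\begin{document}

\title[Surjective \'etale excision without relative curves]
{Surjective \'etale excision for framed presheaves without relative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Druzhinin and Panin proved that, over an infinite field, the \'etale excision map is surjective for every $\A^1$-invariant quasi-stable radditive framed presheaf of abelian groups. We give a short self-contained proof of this theorem and of the underlying identity between framed correspondences. The required correspondence is cut out by polynomials in the ambient affine space, and the identity follows from two explicit homotopies. No fibration into curves is used. The proof is the same over every field, finite fields included.
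\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Framed correspondences go back to Voevodsky's notes \cite{V2}, and Garkusha and Panin built the theory of framed motives on them \cite{GP1}. That theory rests on a few geometric properties of homotopy invariant framed presheaves, one of which is \'etale excision.

The aim of this paper is to give a simple proof of the surjective half of \'etale excision. Over an infinite field, Garkusha and Panin \cite{GP2} proved the injective half, and treated the surjective half in characteristic different from $2$. Druzhinin and Panin \cite{DP} proved surjectivity over all infinite fields. Druzhinin and Kylling \cite[Theorem 3.4]{DKy} deduced the case of finite fields by a descent argument. An analogue for other categories of correspondences is in \cite[Section 8]{DKo}, and an exposition of the resulting strict $\A^1$-invariance theorem is in \cite{BE}.

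To state the theorem, let $\ZF_*(k)$ be the category of linear framed correspondences, recalled in Section~\ref{s:rec}. A \emph{$\ZF_*$-presheaf} is an additive contravariant functor $\cF$ from $\ZF_*(k)$ to abelian groups. It is \emph{$\A^1$-invariant} if all the maps $\cF(X)\to\cF(\A^1\times X)$ are bijective, and \emph{quasi-stable} if all the suspensions $\sigma_X^*\colon\cF(X)\to\cF(X)$ are bijective. Such presheaves are the same as $\A^1$-invariant quasi-stable radditive framed presheaves \cite[Introduction]{GP2}.

\begin{thm}\label{t:intro}
Let $k$ be a field and $\cF$ an $\A^1$-invariant quasi-stable $\ZF_*$-presheaf. Let $\Pi\colon X'\to X$ be an \'etale morphism of smooth $k$-schemes and $S\subset X$ a reduced closed subscheme such that $S'=\Pi^{-1}(S)\to S$ is an isomorphism. For $x'\in S'$ put $U'=\Spec\cO_{X',x'}$ and $U=\Spec\cO_{X,\Pi(x')}$. Then the map
\[
\cF(U-S)/\cF(U)\longrightarrow\cF(U'-S')/\cF(U')
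\]
is surjective.
\end{thm}

Here and below such quotients denote cokernels. The finer statement about correspondences is Theorem~\ref{t:corr}.

The earlier proofs known to us fibre $X$ and $X'$ into curves, compactify the curves, and interpolate sections of an ample line bundle. We argue in the ambient space instead. Let $R\subset R'$ be the rings of $U$ and $U'$, and let $I\subset R'$ be the ideal of $S'$. Embed a neighbourhood of $x'$ in $\A^N$. Its tautological point $b\in\A^N(R')$ is congruent modulo $I^2$ to a point $a\in\A^N(R)$. For a suitable system $Q$ of $\dim X'$ polynomials of large degree, the equations $Q(z-a)=0$ define a correspondence from $U$ to $X'$. Over $R'$ they can be turned into equations vanishing at $b$, with a prescribed linear part there, by subtracting polynomials that vanish on $S'$. The key observation is that \emph{the degree of these corrections is bounded independently of $Q$}. So they do not change the leading forms, and the supports stay finite.

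This replaces the elementary fibration, the normalized compactification, the ample divisor, the $K_0$-argument for the normal bundle and the passage to semilocal schemes in \cite{DP}. The only general position arguments left are prime avoidance and the Chinese remainder theorem. No theorem about framed correspondences is quoted in the proof.

Several ideas are borrowed. The plan of joining two sets of equations by a straight line and then splitting off the diagonal is that of \cite{GP2,DP}, and descends from \cite{V1}. The insight that the equations should be normalized to first order along the diagonal, which settles characteristic $2$, is from \cite{DP}. Lemma~\ref{l:section} is a variant of a result of \cite{GP2} that is quoted in \cite{DP}; we prove it by the usual deformation to the normal bundle. Keeping zero loci finite by fixing leading terms is classical, and is done on the affine line in \cite{GP2}. Compactified correspondences of higher relative dimension are used for an injectivity theorem in \cite{Dr}, where \'etale excision is taken from \cite{DP}.

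From now on \emph{$k$ is an arbitrary field}, and unlabelled products are taken over $k$.

\section{Recollections on framed correspondences}\label{s:rec}

The definitions in this section are those of \cite{V2,GP1,GP2}. We write $Sm/k$ for the category of smooth separated $k$-schemes of finite type, and $z=(z_1,\dots,z_N)$ for the coordinates on $\A^N$.

\begin{defs}
Let $X,Y\in Sm/k$. A \emph{framed correspondence of level $N$} from $Y$ to $X$ is a quadruple $(Z,\cV,\psi;g)$. Here $Z\subset\A^N_Y$ is a reduced closed subscheme finite over $Y$, called the \emph{support}; $\cV\to\A^N_Y$ is an \'etale neighbourhood of $Z$, that is, an \'etale morphism which is an isomorphism over $Z$; $\psi=(\psi_1,\dots,\psi_N)$ are functions on $\cV$ whose common zero set is $Z$; and $g\colon\cV\to X$ is a morphism. Quadruples with the same support are identified if they agree on a common refinement of their neighbourhoods. The resulting set is $Fr_N(Y,X)$.
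\end{defs}

Framed correspondences can be composed, and levels add. Those of level $0$ include the morphisms of schemes, and precomposition with a morphism of schemes is base change. The suspension is $\sigma_X=(X\times0,\A^1_X,z_1;pr_X)\in Fr_1(X,X)$. For a morphism $f\colon Y\to X$ one has
\begin{equation}\label{e:sigma}
f\circ\sigma_Y^N=\sigma_X^N\circ f=(Y\times0,\A^N_Y,z;f\circ pr_Y).
\end{equation}
No other compositions will be computed.

\begin{defs}
If the support of $\alpha\in Fr_N(Y,X)$ is a disjoint union $Z_1\sqcup Z_2$ of closed subsets, then restriction to a neighbourhood of $Z_i$ gives a correspondence $\alpha_i$ with support $Z_i$. The group $\ZF_N(Y,X)$ is the free abelian group on $Fr_N(Y,X)$ modulo all relations $\alpha=\alpha_1+\alpha_2$. The category $\ZF_*(k)$ has the objects of $Sm/k$ and the morphism groups $\bigoplus_N\ZF_N(Y,X)$.
\end{defs}

\begin{defs}
A \emph{pair} $(X,X^\circ)$ is a scheme $X\in Sm/k$ with an open subscheme $X^\circ$. An element of $\ZF_N((Y,Y^\circ),(X,X^\circ))$ consists of elements of $\ZF_N(Y,X)$ and of $\ZF_N(Y^\circ,X^\circ)$ with the same image in $\ZF_N(Y^\circ,X)$. This makes pairs into an additive category. Its quotient $\ZFq_*(k)$ is obtained by identifying the restrictions to $0$ and $1$ of every morphism out of $(\A^1\times Y,\A^1\times Y^\circ)$, and by killing every morphism that factors through a pair of the form $(W,W)$.
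\end{defs}

Let $\cF$ be an $\A^1$-invariant $\ZF_*$-presheaf. The functor $(X,X^\circ)\mapsto\cF(X^\circ)/\cF(X)$ is $\A^1$-invariant and vanishes on the pairs $(W,W)$. Hence it is a presheaf on $\ZFq_*(k)$.

Local schemes are treated in the usual way. If $U=\Spec\cO_{X,x}$ and $S\subset X$ is closed, then $\cF(U)$, $\cF(U-S)$ and the groups of morphisms out of $(U,U-S)$ are colimits over the open neighbourhoods of $x$. Correspondences and homotopies over $U$ are finitely presented data, so they spread out to such a neighbourhood \cite[\S8]{EGA}. We therefore work directly over $U$.

\section{Two main theorems}\label{s:thms}

Let $\Pi\colon X'\to X$ be an \'etale morphism in $Sm/k$, let $S\subset X$ be a reduced closed subscheme, and put $S'=\Pi^{-1}(S)$. We assume that \emph{$S'\to S$ is an open immersion}. This holds for every elementary distinguished square, and it remains true when $X'$ is replaced by an open subscheme. Fix a point $x'\in S'$, closed or not, and put
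\[
x=\Pi(x'),\qquad U=\Spec\cO_{X,x},\qquad U'=\Spec\cO_{X',x'}.
\]
Let $\pi\colon U'\to U$ and $can'\colon U'\to X'$ be the natural morphisms.

\begin{thm}\label{t:corr}
There are an integer $N$ and a morphism $l\in\ZF_N((U,U-S),(X',X'-S'))$ such that
\[
l\circ\pi=can'\circ\sigma^N_{U'}\quad\text{in}\quad\ZFq_N((U',U'-S'),(X',X'-S')).
\]
\end{thm}

The proof occupies Section~\ref{s:proof}. We first deduce the following statement, which contains Theorem~\ref{t:intro}.

\begin{thm}\label{t:presheaf}
For every $\A^1$-invariant quasi-stable $\ZF_*$-presheaf $\cF$, the map
\[
\pi^*\colon\cF(U-S)/\cF(U)\longrightarrow\cF(U'-S')/\cF(U')
\]
is surjective.
\end{thm}

\begin{proof}
After shrinking $X'$ around $x'$, a given element of $\cF(U'-S')$ is the restriction of some $\omega\in\cF(X'-S')$. Take $N$ and $l$ from Theorem~\ref{t:corr} for this $X'$. By quasi-stability, $\omega=(\sigma^N_{X'-S'})^*\eta$ for some $\eta\in\cF(X'-S')$. By \eqref{e:sigma}, in $\cF(U'-S')/\cF(U')$ we have
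\[
(can')^*\omega=(can'\circ\sigma^N_{U'})^*\eta=\pi^*(l^*\eta).\qedhere
\]
\end{proof}

\section{Notation and a homotopy}\label{s:not}

\begin{notn}
Fix closed subsets $C\subset Y$ and $D\subset X$. Call $\alpha=(Z,\cV,\psi;g)\in Fr_N(Y,X)$ \emph{admissible} if every point of $Z\cap g^{-1}(D)$ lies over $C$. In that case, restricting to $Y-C$ and removing $g^{-1}(D)$ from $\cV$ gives a correspondence from $Y-C$ to $X-D$. So $\alpha$ defines a morphism of pairs $(Y,Y-C)\to(X,X-D)$. We write $\alpha\sim\beta$ if two admissible correspondences have the same class in $\ZFq_*(k)$. The coordinate on the line of a homotopy is called $\theta$.
\end{notn}

Two rules follow directly from the definitions.
\begin{itemize}
\item[(H)] If $h\in Fr_N(\A^1\times Y,X)$ is admissible for $\A^1\times C$ and $D$, then its restrictions to $\theta=0$ and $\theta=1$ are admissible, and $h|_{\theta=0}\sim h|_{\theta=1}$.
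\item[(A)] If $\alpha$ is admissible with support $Z_1\sqcup Z_2$ and $g(Z_2)\cap D=\emptyset$, then $\alpha\sim\alpha_1$. Indeed, $\alpha_2$ factors through the pair $(X-D,X-D)$.
\end{itemize}

If $\cV$ is \'etale over $\A^N_Y$, then $dz_1,\dots,dz_N$ is a basis of $\Omega_{\cV/Y}$. So functions on $\cV$ have partial derivatives with respect to the $z_j$.

\begin{lem}\label{l:section}
Let $Y$ be the local scheme of a point on a smooth $k$-scheme, and let $\gamma=(Z,\cV,\psi;g)\in Fr_N(Y,X)$ be admissible. Suppose that $Z=\{z=b\}$ for some $b\in\cO(Y)^N$, and that the matrix $(\partial\psi_i/\partial z_j)|_Z$ is lower unitriangular. Then $\gamma\sim f\circ\sigma^N_Y$, where $f\colon Y\cong Z\to X$ is the restriction of $g$.
\end{lem}

\begin{proof}
Since $Z$ is local, we may take $\cV$ affine. The ideal of $Z$ in $\cV$ is generated by the $z_j-b_j$, so $\psi=M\cdot(z-b)$ for a matrix $M$ of functions on $\cV$. Differentiation gives $M|_Z=(\partial\psi_i/\partial z_j)|_Z$.

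Let $\widetilde\cV\to\A^1\times\A^N_Y$ be the pullback of $\cV$ along the $Y$-morphism
\[
\mu\colon\A^1\times\A^N_Y\to\A^N_Y,\qquad \mu(\theta,z)=b+\theta(z-\theta b),
\]
and let $\widetilde M$ and $\tilde g$ be the pullbacks of $M$ and $g$. The map $\mu$ sends both $\widetilde Z=\{z=\theta b\}$ and $\{\theta=0\}$ into $Z$. Hence over each of these two subschemes the map $\widetilde\cV\to\A^1\times\A^N_Y$ is an isomorphism, and $\tilde g=f\circ pr_Y$ there.

The matrix $M_\theta=(1-\theta)\,\mathrm{Id}+\theta\widetilde M$ is lower unitriangular on $\widetilde Z$ and is the identity on $\{\theta=0\}$. So we may remove the locus $\det M_\theta=0$ from $\widetilde\cV$ without touching either subscheme. Then
\[
h=\bigl(\widetilde Z,\ \widetilde\cV,\ M_\theta\cdot(z-\theta b);\ \tilde g\bigr)\in Fr_N(\A^1\times Y,X).
\]
It is admissible because $f^{-1}(D)\subset C$. At $\theta=1$ the map $\mu$ is the identity, and $h$ restricts to $\gamma$. At $\theta=0$ it restricts to \eqref{e:sigma}. Now apply (H).
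\end{proof}

\section{Surjectivity of the excision map}\label{s:proof}

In this section we prove Theorem~\ref{t:corr}. Two elementary lemmas on polynomials are proved in the Appendix.

Put $R=\cO_{X,x}$ and $R'=\cO_{X',x'}$. The map $R\to R'$ is flat and local, so $\pi$ is surjective and we may regard $R$ as a subring of $R'$. If $\mathfrak a\subset R$ is the ideal of $S$, then $I=\mathfrak aR'$ is the ideal of $S'$, and $R/\mathfrak a=R'/I$ by hypothesis. Thus $R$ and $R'$ have the same residue field $\kappa$, and
\begin{equation}\label{e:approx}
R'=R+\mathfrak aR'=R+\mathfrak a(R+\mathfrak aR')=R+I^2.
\end{equation}
If $I=0$, then $\pi$ is an isomorphism, and we take $N=0$ and $l=can'\circ\pi^{-1}$. So let $I\ne0$.

It suffices to prove the theorem for an open neighbourhood of $x'$ in place of $X'$, since we can then compose $l$ with the inclusion. We may therefore assume that $X'$ is affine and irreducible of dimension $n$, and has an \'etale morphism to $\A^n$. As $I\neq0$, we have $\dim S'<n$. Adding generators of $k[X']$ to the $n$ coordinates of this morphism, we obtain a closed embedding
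\[
X'\subset\A^N\quad\text{such that}\quad(z_1,\dots,z_n)\colon X'\to\A^n\ \text{ is \'etale.}
\]
Fix forms $T_1,\dots,T_n\in k[z]$ for this embedding as in Lemma~\ref{l:finite}. The \emph{leading form} of a polynomial is its homogeneous part of highest degree in $z$.

\begin{constr}\label{c:corr}
Let $r$ and $\rho$ be the projections of $X'\times_{\A^n}\A^N$ to $X'$ and to $\A^N$. The map $\rho$ is \'etale, and the functions
\[
\varphi_j=\rho^*z_j-r^*z_j\qquad(n<j\le N)
\]
cut out the diagonal copy of $X'$. This copy is open and closed in $\rho^{-1}(X')=X'\times_{\A^n}X'$. Removing the rest of $\rho^{-1}(X')$ from $X'\times_{\A^n}\A^N$, we get an \'etale neighbourhood $\cV$ of $X'$ in $\A^N$, with a retraction $r\colon\cV\to X'$.

Let $Y=\Spec B$ be one of $U$, $U'$ and $\A^1\times U'$. Let $F=(F_1,\dots,F_n)$ be polynomials in $B[z]$ such that the leading form of $F_i$ is a positive power of $T_i$. By Lemma~\ref{l:finite}, their zero scheme $Z(F)\subset Y\times X'$ is finite over $Y$. Hence we have a correspondence
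\[
\langle F\rangle=\bigl(Z(F)_{\rm red},\ Y\times\cV,\ (\rho^*F_1,\dots,\rho^*F_n,\varphi_{n+1},\dots,\varphi_N);\ r\circ pr_\cV\bigr)\in Fr_N(Y,X').
\]
Its formation commutes with base change in $Y$. It is admissible for $C\subset Y$ and $S'\subset X'$ exactly when $Z(F)\cap(Y\times S')$ lies over $C$.
\end{constr}

\begin{notn}
Let $b\in(R')^N$ be the coordinate vector of $can'\colon U'\to X'\subset\A^N$, and let $\xi\in\kappa^N$ be its reduction. The ideal $J=(z_1-b_1,\dots,z_N-b_N)$ of $R'[z]$ defines the graph $\Delta\subset U'\times X'$ of $can'$. The fibre of $\Delta$ over the closed point of $U'$ is $\xi$. Choose generators $s_1,\dots,s_m\in k[z]$ of the ideal of $S'$ in $\A^N$. They generate the ideal $K\subset R'[z]$ of $U'\times S'$, and $I=(s_1(b),\dots,s_m(b))$.
\end{notn}

\begin{prop}\label{p:FG}
There are $F_1,\dots,F_n\in R[z]$ and $G_1,\dots,G_n\in R'[z]$ such that
\begin{itemize}
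\item[(a)] $F_i$ and $G_i$ have the same leading form, a positive power of $T_i$;
\item[(b)] $F_i\equiv G_i \pmod K$;
\item[(c)] $G_i\equiv z_i-b_i\pmod{J^2}$;
\item[(d)] the images of $F_1,\dots,F_n$ in $\kappa[z]$ have no common zero on $S'_\kappa-\{\xi\}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\delta=1+\max_j\deg s_j$. Apply Lemma~\ref{l:Q} to the translate of $S'_\kappa\subset\A^N_\kappa$ by $-\xi$. It gives polynomials
\[
Q_i=z_i+(\text{terms of degrees }2,\dots,d_i-1)+T_i^{e_i},\qquad d_i=\deg T_i^{e_i}>\delta,
\]
over $\kappa$, such that the $Q_i(z-\xi)$ have no common zero on $S'_\kappa-\{\xi\}$. Lift the coefficients of the middle terms to $R$, and from now on regard $Q_i$ as an element of $R[z]$. By \eqref{e:approx} there is $a\in R^N$ with $a\equiv b\pmod{I^2}$. Set
\[
F_i=Q_i(z-a).
\]
The leading form of $F_i$ is $T_i^{e_i}$. Since $a$ reduces to $\xi$, (d) holds.

We have $s_j(b)\equiv s_j(z)\pmod J$. Hence $I\subset K+J$, and so $I^2\subset K+J^2$. Therefore
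\[
F_i=Q_i(z-a)\equiv Q_i(z-b)\equiv z_i-b_i\pmod{K+J^2}.
\]
In other words, there are $c_{ij}\in R'[z]$ such that the polynomials
\[
G_i=F_i-\sum_jc_{ij}s_j
\]
satisfy (c). They also satisfy (b). Both properties persist when each $c_{ij}$ is replaced by its first-order Taylor polynomial at $b$, which is congruent to it modulo $J^2$. After this replacement, $\deg\sum_jc_{ij}s_j\le\delta<d_i$, which gives (a).
\end{proof}

\begin{lem}\label{l:split}
One has $Z(G)=\Delta\sqcup Z'$, where $Z'$ is closed and disjoint from $U'\times S'$.
\end{lem}

\begin{proof}
By (c), $\Delta\subset Z(G)$. The conormal module of $\Delta$ in $U'\times X'$ is $(can')^*\Omega_{X'/k}$. Since $X'\to\A^n$ is \'etale, it is generated by the $z_i-b_i$ with $i\le n$, and hence by the $G_i$. So the ideal of $\Delta$ in the noetherian affine scheme $Z(G)$ equals its own square, and is generated by an idempotent. This gives the decomposition.

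The scheme $Z'\cap(U'\times S')$ is finite over the local scheme $U'$. By (b) and (d), its closed fibre is contained in $\{\xi\}$. But $\xi$ lies in $\Delta$. So the closed fibre is empty, and hence so is the scheme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:corr}]
We show that $l=\langle F\rangle\in Fr_N(U,X')$ has the required properties. Put $H=(1-\theta)F+\theta G$. By (a), the correspondence $\langle H\rangle\in Fr_N(\A^1\times U',X')$ is defined. By (b) and Lemma~\ref{l:split},
\[
Z(H)\cap(\A^1\times U'\times S')=\A^1\times\bigl(Z(G)\cap(U'\times S')\bigr)=\A^1\times\bigl(\Delta\cap(U'\times S')\bigr).
\]
This lies over $\A^1\times(S'\cap U')$, so $\langle H\rangle$ is admissible. Setting $\theta=0$, we see that $Z(F)\cap((U-S)\times S')$ becomes empty after base change along $\pi$. As $\pi$ is surjective, it is empty. Thus $l$ is admissible, and defines a morphism $(U,U-S)\to(X',X'-S')$.

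Let $\gamma$ be the part of $\langle G\rangle$ supported on $\Delta$. Rule (H), followed by rule (A) and Lemma~\ref{l:split}, gives
\[
l\circ\pi\sim\langle G\rangle\sim\gamma.
\]
By (c), $dG_i=dz_i$ along $\Delta$ for $i\le n$. For $j>n$, the form $d\varphi_j-dz_j$ is pulled back from $X'$ by $r$, so it is a combination of $dz_1,\dots,dz_n$. The Jacobian matrix of the framing of $\gamma$ along $\Delta$ is therefore
\[
\begin{pmatrix}\mathrm{Id}_n&0\\ *&\mathrm{Id}_{N-n}\end{pmatrix}.
\]
The restriction of $r\circ pr_\cV$ to $\Delta\cong U'$ is $can'$. So Lemma~\ref{l:section} gives $\gamma\sim can'\circ\sigma^N_{U'}$, and the theorem follows.
\end{proof}

\section{Appendix}

We prove the two facts about polynomials that were used in Section~\ref{s:proof}. Both arguments are standard.

\begin{lem}\label{l:finite}
Let $X'\subset\A^N_k$ be a closed subscheme of dimension $n\geq1$. There are nonzero forms $T_1,\dots,T_n\in k[z]$ of positive degrees with the following property. If $B$ is a $k$-algebra and the leading form of $F_i\in B[z]$ is a positive power of $T_i$ for $i=1,\dots,n$, then the zero scheme of $F_1,\dots,F_n$ in $\Spec B\times X'$ is finite over $\Spec B$.
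\end{lem}

\begin{proof}
Let $\overline{X'}$ be the closure of $X'$ in $\mathbb P^N$. Its intersection $X'_\infty$ with the hyperplane at infinity has dimension less than $n$. By homogeneous prime avoidance, choose the $T_i$ one after another so that $T_i$ does not vanish identically on any irreducible component of $X'_\infty\cap\{T_1=\dots=T_{i-1}=0\}$. The dimension drops at each step until the set is empty, so $T_1,\dots,T_n$ have no common zero on $X'_\infty$.

The homogenizations of the $F_i$ restrict at infinity to powers of the $T_i$. So the closed subscheme that they define in $\Spec B\times\overline{X'}$ lies in $\Spec B\times X'$, and is the zero scheme in question. It is proper and affine over $\Spec B$, hence finite.
\end{proof}

\begin{lem}\label{l:Q}
Let $\kappa$ be a field and $W\subset\A^N_\kappa$ a closed subset with $\dim W<n\le N$. Let $T_1,\dots,T_n\in\kappa[z]$ be nonzero forms of positive degrees, and let $\delta\geq1$. Then there are $Q_1,\dots,Q_n\in\kappa[z]$ with no common zero on $W-\{0\}$, such that $Q_i\equiv z_i$ modulo $(z_1,\dots,z_N)^2$ and the leading form of $Q_i$ is a power of $T_i$ of degree greater than $\delta$.
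\end{lem}

\begin{proof}
Suppose that $Q_1,\dots,Q_{i-1}$ have been chosen, and let $W_{i-1}$ be their common zero set in $W-\{0\}$. Let $\Sigma$ be a finite set of closed points of $W_{i-1}$ meeting every irreducible component. By the Chinese remainder theorem, the map
\[
\kappa[z]\longrightarrow\Lambda=\kappa[z]/(z_1,\dots,z_N)^2\times\prod_{p\in\Sigma}\kappa(p)
\]
is surjective. Since $\Lambda$ is finite-dimensional, there is $d\ge\delta$ such that the polynomials of degree at most $d$ already map onto $\Lambda$. Choose $e$ with $\deg T_i^e>d$. Then choose $P$ of degree at most $d$ such that $Q_i=T_i^e+P$ maps to $(z_i,1,\dots,1)$.

This $Q_i$ has the required form, and it does not vanish identically on any component of $W_{i-1}$. Hence $W_i$ is empty or $\dim W_i<\dim W_{i-1}$. Since $\dim W<n$, the set $W_n$ is empty.
\end{proof}

\begin{thebibliography}{EGA}

\bibitem[BE]{BE} T.~Bachmann, E.~Elmanto, \emph{Notes on motivic infinite loop space theory}, arXiv:1912.06530.

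\bibitem[Dr]{Dr} A.~Druzhinin, \emph{Strict homotopy invariance via compactified homotopies and correspondences, and fibres of essentially smooth schemes over one-dimensional base schemes}, arXiv:2108.01006.

\bibitem[DKo]{DKo} A.~Druzhinin, H.~Kolderup, \emph{Cohomological correspondence categories}, arXiv:1808.05803.

\bibitem[DKy]{DKy} A.~Druzhinin, J.~I.~Kylling, \emph{Framed correspondences and the zeroth stable motivic homotopy group in odd characteristic}, arXiv:1809.03238.

\bibitem[DP]{DP} A.~Druzhinin, I.~Panin, \emph{Surjectivity of the \'etale excision map for homotopy invariant framed presheaves}, Trudy Mat. Inst. Steklova \textbf{320} (2023), 103--127; arXiv:1808.07765.

\bibitem[GP1]{GP1} G.~Garkusha, I.~Panin, \emph{Framed motives of algebraic varieties (after V.~Voevodsky)}, J. Amer. Math. Soc. \textbf{34} (2021), 261--313; arXiv:1409.4372.

\bibitem[GP2]{GP2} G.~Garkusha, I.~Panin, \emph{Homotopy invariant presheaves with framed transfers}, Cambridge J. Math. \textbf{8} (2020), 1--94; arXiv:1504.00884.

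\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[V1]{V1} V.~Voevodsky, \emph{Cohomological theory of presheaves with transfers}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, Princeton Univ. Press, 2000, 87--137.

\bibitem[V2]{V2} V.~Voevodsky, \emph{Notes on framed correspondences}, unpublished, 2001.

\end{thebibliography}

\end{document}
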